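\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\title{Cocompact lattices in rank 2 Kac--Moody groups via coset graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complete Kac--Moody group of rank $2$ over a finite field $\F_q$ of characteristic $p$. Capdeboscq and Thomas constructed several families of cocompact lattices in $G$, using covering theory for graphs of groups and a separate analysis of each family. We obtain all of these families from one short construction, in which the lattice is the stabiliser of a connected component of a coset graph. Neither a symmetric Cartan matrix nor a particular root datum is needed. We also give a short proof of their formula for the least covolume of a cocompact lattice without $p$--elements, and lower the bound on $q$ in that result from $514$ to $59$.
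\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The search for small lattices goes back to Siegel \cite{Si}, who showed that in $SL_2(\mathbb{R})$ the $(2,3,7)$ triangle group has the least covolume. For $SL_2$ over a field of Laurent series, the lattices and the cocompact lattices of least covolume were found by Lubotzky \cite{L} and Lubotzky--Weigel \cite{LW}. Capdeboscq and Thomas \cite{CT} carried this programme over to complete Kac--Moody groups of rank $2$, of which $SL_2(\F_q(\!(t^{-1})\!))$ is the affine example. Our purpose is to give a simpler proof of their main theorem, on the existence of cocompact lattices, and of its companion on covolumes.

\subsection{Constructions of cocompact lattices}

Cocompact lattices in such groups had appeared before \cite{CT} in work of Carbone--Garland \cite{CG}, R\'emy--Ronan \cite{RR} and Gramlich--Horn--M\"uhlherr \cite{GHM}. The lattices of \cite{CT} have one or two orbits of edges on the associated tree, and explicit stabilisers. To describe them we need some notation.

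Let $\Lambda$ be a minimal split Kac--Moody group over $\F_q$, where $q$ is a power of the prime $p$, or a quotient of such a group by a central subgroup. The generalised Cartan matrix is $\left(\begin{smallmatrix}2&-m\\-m'&2\end{smallmatrix}\right)$ with $m,m'\geq2$, and the root datum is arbitrary. Let $G$ be the completion of $\Lambda$ in the building topology \cite{CR}, and put $Z=Z(G)$. We call $G$ \emph{standard} if $m=m'$ and $\Lambda$ is a central quotient of the simply-connected group. These are the groups of \cite[Section 2.4]{CT}.

The building of $G$ is a $(q+1)$--regular tree $X$. For $i=1,2$, the standard parahoric subgroup $P_i$ has a finite Levi complement $L_i=M_iT$, where $T$ is the split torus and $M_i$ is isomorphic to $SL_2(q)$ or $PSL_2(q)$. There is a natural map $\pi_i:L_i\to PGL_2(q)$ with kernel $Z(L_i)$. We say that $L_i$ has \emph{type $PGL$} if $p$ is odd and $\pi_i$ is onto; otherwise the image is $PSL_2(q)$.

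Among the non-split tori of $M_i$, choose $H_i$ so that $|N_T(H_i)|$ is maximal. Then $\pi_i(H_i)$ lies in a unique non-split torus $\ov C_i$ of $PGL_2(q)$, and the group $C_i:=\pi_i^{-1}(\ov C_i)$ is abelian. Write $Q_i'$, $Q_i$ and $T_0$ for the Sylow $2$--subgroups of $C_i$, $Z(L_i)$ and $T$ respectively, and $Q_i^2$ for the group of squares in $Q_i$. If $L_i$ has type $PGL$, let $t_i$ be an involution in $N_T(H_i)-Z(L_i)$; we will see that one exists. Finally, put
\[ S:=N_T(H_1)\cap N_T(H_2). \]
All congruences for $q$ are modulo $4$.

\begin{theorem}[Capdeboscq--Thomas {\cite[Theorem 1.1]{CT}}, for standard $G$]\label{t:existence}
Let $Z_0$ be any subgroup of $Z$. If the hypotheses in a row of the following table hold for both $i=1$ and $i=2$, then $G$ contains an edge-transitive cocompact lattice $A_1*_{A_0}A_2$ with the groups shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
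 & \text{hypotheses} & A_i & A_0\\ \hline
\mathrm{(a)} & p=2 & H_i\times Z_0 & Z_0\\
\mathrm{(b)} & q\equiv3,\ Z(M_i)\leq Z_0 & N_{M_i}(H_i)Z_0 & Z_0\\
\mathrm{(c)} & \text{type }PGL,\ Q_i\leq Z & H_iQ_i'Z_0 & Q_iZ_0\\
\mathrm{(d)} & \text{type }PGL,\ Q_i^2\leq Z & H_iQ_i'\la t_i\ra Z_0 & Q_i\la t_i\ra Z_0\\
\mathrm{(e)} & \text{type }PGL,\ q\equiv 3 & H_iQ_i'T_0Z_0 & T_0Z_0
\end{array}
\]
If $q\equiv3$ and neither $L_i$ has type $PGL$, then $Z(M_i)\leq Z$, so that row \textup{(b)} applies.

If $q\equiv1$, then $G$ contains a cocompact lattice $\G'$ whose quotient graph of groups has two vertices, with groups $N_1=SH_1$ and $N_2=SH_2$, joined by two edges, each with group $S$.
\end{theorem}

Section \ref{s:comparison} matches these rows with the cases listed in \cite{CT}.

The original proof builds a covering of graphs of groups, in the sense of Bass \cite{B} and Bridson--Haefliger \cite{BH}, and deduces that a fundamental group embeds in $G$. The hypotheses of this embedding criterion are then checked family by family. The sequel \cite{CT2} extends some of the families to right-angled Weyl groups and non-symmetric matrices, again by covering theory.

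Our proof in Section \ref{s:construction} differs in two ways. First, we neither construct an abstract group nor embed one. We write down a graph $Y$ of cosets in $G$, note that $Y$ is a disjoint union of copies of $X$, and take the stabiliser of one copy. Second, every vertex group in Theorem \ref{t:existence}, including those of $\G'$, has the form $F_iA_0$. Here $F_i$ induces a freely acting group on the edges at a vertex, and $A_0\leq S$ contains the kernel of this action. A single verification therefore covers all of the families.

The finite groups are those of \cite{CT}, and in the affine case they go back to \cite{L} and \cite[Example (6.2)]{LW}. Our Proposition \ref{p:criterion} is a variant of \cite[Proposition 3.1]{CT}, whose one-edge case is \cite[Lemma 3.1]{L}. Coset graphs are a standard tool in the study of amalgams (see \cite{Go,S}), and the fact that a tree has only trivial coverings also underlies \cite{B}. What we add is the direct argument and the uniform treatment.

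\subsection{Covolumes of cocompact lattices}

It is conjectured in \cite{CT} that no cocompact lattice in $G$ has an element of order $p$; see \cite{CHR} for a proof in a different completion. Assuming the conjecture, \cite[Theorem 1.4]{CT} computes the least covolume of a cocompact lattice for $q\geq514$. That theorem is contained in the following one, where Haar measure is normalised as in Section \ref{s:trees}.

\begin{theorem}\label{t:covolume}
Let $G$ be standard and let $q\geq59$. Put $k=2$ if $q\equiv1$, and $k=1$ otherwise. Then $\delta:=|S:Z|/k$ belongs to $\{1,2,4\}$, and the least covolume of a cocompact lattice in $G$ with no element of order $p$ is
\[ \frac{2k}{(q+1)|S|}=\frac{2}{(q+1)|Z|\delta}. \]
It is attained by one of the lattices in Theorem \ref{t:existence}.
\end{theorem}

The argument in \cite[Section 6]{CT} is a long case analysis over the quotient graph. In Section \ref{s:covolumes} we replace it by the observation that one small vertex stabiliser suffices, and that such a stabiliser occurs next to any given vertex.

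Our proofs use no result of \cite{CT}. We do not revisit the exceptional lattices, the classification, or the bound for non-cocompact lattices given there \cite[Theorems 1.2, 1.3 and 1.5]{CT}.

\section{Preliminaries}\label{s:prelim}

Sections \ref{s:trees} and \ref{s:km} list the standard facts on tree lattices and Kac--Moody groups that we use. Section \ref{s:finite} treats the finite groups.

\subsection{Lattices and trees}\label{s:trees}

Edges are unoriented, and $E(x)$ is the set of edges of $X$ at the vertex $x$. The group $G$ acts on $X$ without inversions, with compact open stabilisers, and with an edge $e=[x_1,x_2]$ as fundamental domain. The stabilisers of $x_i$ and $e$ are $P_i$ and $B=P_1\cap P_2$.

A subgroup $\G\leq G$ is a cocompact lattice if and only if its vertex stabilisers are finite and $\G\bs X$ is finite. With a suitable normalisation of Haar measure, its covolume is then
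\[ \mu(\G\bs G)=\sum_{x}|\G_x|^{-1}, \]
summed over representatives of the $\G$--orbits of vertices \cite[Chapter 1]{BL}. If $e$ is a fundamental domain for $\G$, then $\G=\G_{x_1}*_{\G_e}\G_{x_2}$. Every element of finite order fixes a vertex. For the last two facts see \cite[Sections I.4.1 and I.4.3]{S}.

\subsection{Kac--Moody groups}\label{s:km}

The following facts come from the defining relations of $\Lambda$ \cite{T}, the Levi decomposition \cite[Section 6.2]{R} and the description of the completion in \cite[Section 1.2]{CR}. Throughout, $\{i,j\}=\{1,2\}$.

The torus $T$ is a quotient of $\mathcal{Y}\otimes\F_q^*$, where $\mathcal{Y}$ is the cocharacter lattice. The simple roots give characters $\alpha_i:T\to\F_q^*$, with $\alpha_i(y\otimes u)=u^{\la\alpha_i,y\ra}$, and
\[ Z(L_i)=\ker\alpha_i,\qquad Z=\ker\alpha_1\cap\ker\alpha_2. \]
We have $P_i=L_i\ltimes U_i$ and $B=T\ltimes U$, where $U_i$ and $U$ are pro--$p$ and $U_i$ acts trivially on $E(x_i)$.

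The normal subgroup $M_i$ of $L_i$ is the image of a homomorphism $\varphi_i$ defined on $SL_2(q)$. Put $h_i(u)=\varphi_i(\diag(u,u^{-1}))$ and $w_i=\varphi_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $w_i$ normalises $T$, and
\[ \alpha_i(h_i(u))=u^2,\qquad T\cap M_i=h_i(\F_q^*),\qquad Z(L_i)\cap M_i=Z(M_i)=\la h_i(-1)\ra. \]
The map $\pi_i\varphi_i$ is the natural projection, and $\pi_i(t)=\diag(\alpha_i(t),1)$ for $t\in T$. We may identify $E(x_i)$ with $\mathbb{P}^1(q)$ so that $L_i$ acts through $\pi_i$, and $e$ and $w_ie$ are the two coordinate lines. In particular $T$ fixes $e$ and $w_ie$, and $L_i$ has type $PGL$ exactly when $\alpha_i(T)$ contains a non-square.

If $G$ is standard, then $T=h_1(\F_q^*)h_2(\F_q^*)$ and $\alpha_j(h_i(u))=u^{-m}$. In that case $L_i$ has type $PGL$ if and only if $p$ and $m$ are both odd.

\subsection{Finite groups}\label{s:finite}

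Identify $\F_q^2$ with $\F_{q^2}$. The non-split tori of $PGL_2(q)$ are the conjugates of the cyclic group $\F_{q^2}^*/\F_q^*$, and those of $SL_2(q)$ are the conjugates of the group of elements of norm $1$. Thus $\ov C_i$ has order $q+1$ and is simply transitive on $E(x_i)$, and $\pi_i(H_i)=\ov C_i\cap PSL_2(q)$ has index $\gcd(2,q-1)$ in $\ov C_i$.

The groups $\ov C_i$ and $\pi_i(H_i)$ have the same normaliser $\ov D_i$ in $PGL_2(q)$, obtained by adjoining the Frobenius map. It is dihedral of order $2(q+1)$, and each of its point stabilisers is generated by an involution which inverts $\ov C_i$. Since $H_i=M_i\cap C_i$, we have $N_{L_i}(H_i)=\pi_i^{-1}(\ov D_i)$.

The next two lemmas correspond to the computations in \cite[Sections 3.2 and 3.3]{CT}.

\begin{lemma}\label{l:S}
We have $N_T(H_i)=\{t\in T\mid\alpha_i(t)=\pm1\}$. Hence $S=\{t\in T\mid t^2\in Z\}$.
\end{lemma}

\begin{proof}
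Point stabilisers in $\ov D_i$ have order $2$, so the left side is contained in the right side for every choice of non-split torus. By the maximality of $|N_T(H_i)|$, it is enough to find one torus giving equality. If $p=2$ any torus will do, because $\ker\alpha_i$ is central in $L_i$. If $p$ is odd, write the norm $1$ group in a basis $(1,\theta)$ with $\theta^q=-\theta$. It is normalised by the Frobenius map, whose matrix is $\diag(1,-1)$.
\end{proof}

\begin{lemma}\label{l:F}
In each row of the following table, $S$ normalises $F_i$, the group $F_i$ has $k$ orbits on $E(x_i)$, and every edge in $E(x_i)$ has stabiliser $K_i$ in $F_i$. If $k=2$, then $e$ and $w_ie$ lie in different orbits.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|c}
\text{hypothesis} & F_i & \pi_i(F_i) & K_i & k\\ \hline
p=2 & H_i & \ov C_i & 1 & 1\\
q\equiv3 & N_{M_i}(H_i) & \ov D_i\cap PSL_2(q) & Z(M_i) & 1\\
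\text{type }PGL & H_iQ_i' & \ov C_i & Q_i & 1\\
q\equiv1 & H_i & \ov C_i\cap PSL_2(q) & Z(M_i) & 2
\end{array}
\]
\end{lemma}

\begin{proof}
Each $F_i$ is normal in $N_{L_i}(H_i)$, which contains $S$. The image of $F_i$ under $\pi_i$ is the group shown, of order $(q+1)/k$, and the kernel is $K_i$. For the third row, note that $\pi_i(H_i)$ has index $2$ in $\ov C_i$, and that the odd part of $H_iQ_i'$ lies in $H_i$ and so meets $Z(L_i)$ trivially.

Each image acts freely on $E(x_i)$. This is clear for subgroups of $\ov C_i$. In the second row it holds because point stabilisers have order $2$ in $\ov D_i$ and odd order $q(q-1)/2$ in $PSL_2(q)$. The claims about stabilisers and the number of orbits follow.

Finally let $q\equiv1$. By Lemma \ref{l:S}, the element $\sigma=\pi_i(h_i(\sqrt{-1}))=\diag(-1,1)$ lies in $\ov D_i$. It fixes $e$ and $w_ie$, and inverts $\ov C_i$. Write $w_ie=ce$ with $1\neq c\in\ov C_i$. Then $ce=\sigma ce=c^{-1}e$, so $c$ is an involution. As $\pi_i(H_i)$ has odd order, it does not contain $c$.
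\end{proof}

The remaining lemma is needed only for Theorem \ref{t:covolume}. It uses Dickson's theorem (see \cite[Proposition 16]{Se}): a subgroup of $PGL_2(q)$ of order prime to $p$ is cyclic of order $d$ or dihedral of order $2d$, where $d$ divides $q-1$ or $q+1$, or else is isomorphic to $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$ or $\mathrm{Alt}(5)$.

\begin{lemma}\label{l:dickson}
Let $q\geq59$, and let $\ov A\leq PGL_2(q)$ have order prime to $p$.
\begin{enumerate}
\item Some point of $\mathbb{P}^1(q)$ has stabiliser of order at most $2$ in $\ov A$.
\item If $|\ov A|>q+1$, then $p$ is odd, $\ov A$ is dihedral of order $2(q\pm1)$, and $\ov A\not\leq PSL_2(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Point stabilisers in $\ov A$ are cyclic, so we must find a point fixed by no element of order at least $3$. Each such element fixes at most two points. If $\ov A$ is cyclic or dihedral, these elements lie in one cyclic subgroup and share their fixed points. Otherwise they form at most $29$ inverse pairs, and so fix at most $58<q+1$ points in all.

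(2) Since $q+1\geq60$, the group $\ov A$ is dihedral with $2d>q+1$. Hence $d=q\pm1$, and $p$ is odd because $|\ov A|$ is even. Then $PSL_2(q)$ has no element of order $q\pm1$.
\end{proof}

\section{Construction of cocompact lattices}\label{s:construction}

We give a criterion for the existence of a lattice in Section \ref{s:criterion}, and deduce Theorem \ref{t:existence} in Section \ref{s:lattices}.

\subsection{The coset graph criterion}\label{s:criterion}

\begin{prop}\label{p:criterion}
Let $A_1\leq P_1$ and $A_2\leq P_2$ be finite groups with a common subgroup $A_0$. For $i=1,2$, let $g_{i1}=1,g_{i2},\ldots,g_{ik}$ be elements of $P_i$ which normalise $A_0$. Suppose that the edges $g_{i1}e,\ldots,g_{ik}e$ form a set of representatives for the $A_i$--orbits on $E(x_i)$, and that each of them has stabiliser $A_0$ in $A_i$.

Then $G$ contains a cocompact lattice whose quotient graph of groups has two vertices, with groups $A_1$ and $A_2$, joined by $k$ edges, each with group $A_0$.
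\end{prop}

\begin{proof}
Let $Y$ be the graph with vertex set $G/A_1\sqcup G/A_2$ and edge set $G/A_0\times\{1,\ldots,k\}$, in which
\[ (gA_0,r)\quad\text{joins}\quad gg_{1r}^{-1}A_1\quad\text{to}\quad gg_{2r}^{-1}A_2. \]
This is well defined because $g_{ir}$ normalises $A_0$. The group $G$ acts on $Y$ by left multiplication, with two orbits of vertices and $k$ orbits of edges. Since $g_{ir}$ fixes $x_i$, the rules $gA_i\mapsto gx_i$ and $(gA_0,r)\mapsto ge$ define an equivariant morphism of graphs $Y\to X$.

The edges of $Y$ at the vertex $A_i$ are the $(ag_{ir}A_0,r)$, one for each coset $aA_0\in A_i/A_0$ and each $r$. By hypothesis, their images $ag_{ir}e$ run through $E(x_i)$ exactly once. So $Y\to X$ is a covering of graphs. As $X$ is a tree, the connected component $Y_0$ containing the edge $(A_0,1)$ maps isomorphically onto $X$.

Let $\G$ be the stabiliser of $Y_0$ in $G$. Any element of $G$ which takes a vertex or edge of $Y_0$ into $Y_0$ belongs to $\G$. Hence stabilisers in $\G$ and in $G$ agree on $Y_0$, and the map $\G\bs Y_0\to G\bs Y$ is injective. It is also onto, since $Y_0$ contains the vertices $A_1$ and $A_2$ and the edges $(g_{1r}A_0,r)$. These have stabilisers $A_1$, $A_2$ and $A_0$ respectively. Thus $\G$ acts on $X\cong Y_0$ with the required quotient, and is a cocompact lattice.
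\end{proof}

The edge $(g_{1r}A_0,r)$ joins $A_1$ to $g_{1r}g_{2r}^{-1}A_2$. So the two embeddings of the $r$th edge group differ by conjugation by $g_{1r}g_{2r}^{-1}$, as they do in \cite{CT}. For $k=1$ the lattice is edge-transitive and equals $A_1*_{A_0}A_2$.

\subsection{Construction of the lattices}\label{s:lattices}

\begin{prop}\label{p:uniform}
Take $F_1$ and $F_2$ from Lemma \ref{l:F}, with the same value of $k$. Let $A_0$ be a group with
\[ K_1K_2\leq A_0\leq S, \]
and assume that $A_0=S$ if $k=2$. Then the conclusion of Proposition \ref{p:criterion} holds with $A_i=F_iA_0$.
\end{prop}

\begin{proof}
Since $S$ normalises $F_i$, the set $A_i$ is a subgroup of $L_i$. If $k=2$, put $g_{i2}=w_i$; this element normalises $T$, and hence $S$ by Lemma \ref{l:S}. Each edge $f=g_{ir}e$ is fixed by $A_0\leq T$. Therefore $A_if=F_if$, and the stabiliser of $f$ in $A_i$ is $K_iA_0=A_0$. By Lemma \ref{l:F}, the hypotheses of Proposition \ref{p:criterion} hold.
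\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence}]
By Lemma \ref{l:S}, the group $S$ contains $Z$ and every involution of $T$, and so contains $Z(M_i)$. We apply Proposition \ref{p:uniform}.

The last row of Lemma \ref{l:F}, with $A_0=S$, gives $\G'$. The first two rows, with $A_0=Z_0$, give (a) and (b). If $q\equiv3$ and neither $L_i$ has type $PGL$, then each root takes on $h_i(-1)$ a value which is both $\pm1$ and a square, so $Z(M_i)\leq Z$.

For (c), (d) and (e) take $F_i=H_iQ_i'$. We need only check that the stated group $A_0$ does not depend on $i$, and that $Q_i\leq A_0\leq S$. In (c), both $Q_1$ and $Q_2$ are the Sylow $2$--subgroup of $Z$. In (e), the group $T_0$ contains $Q_i$ and has exponent $2$, so it lies in $S$.

In (d), the pairing $\la\alpha_i,y\ra$ is odd for some cocharacter $y$, and then $y\otimes(-1)$ is a possible choice of $t_i$. For any choice, $t_i$ and $Q_i$ lie in the Sylow $2$--subgroup $S_0$ of $S$. The character $\alpha_i$ maps $S_0$ onto $\{\pm1\}$ with kernel $Q_i$, and $\alpha_i(t_i)=-1$. Hence $Q_1\la t_1\ra=S_0=Q_2\la t_2\ra$.
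\end{proof}

\subsection{Comparison with the original statement}\label{s:comparison}

Let $G$ be standard. In the numbering of \cite[Theorem 1.1]{CT}, cases (1), (2), (3)(a)(i), (3)(a)(ii) and (3)(b)(i) are our rows (a), (b), (d), (c) and (e) respectively. The two alternatives of (3)(b)(ii) are rows (c) and (b). All remaining cases have $q\equiv1$, and there $\G'$ is required.

In case (3) the notation of \cite{CT} agrees with ours, for the following reasons. Here $m$ is odd, so $\alpha_j(h_i(-1))=-1$ and $M_i\cong SL_2(q)$. The elements of $N_{L_i}(H_i)-C_i$ invert $H_i$, which has order $q+1>2$. Hence $C_i=C_{L_i}(H_i)$, and $C_T(H_i)=C_i\cap T=Z(L_i)$. In particular $Q_i'\cap T_0=Q_i$. If $q\equiv3$, then $T_0=\la h_1(-1),h_2(-1)\ra$, and so $Q_i=T_0\cap\ker\alpha_i=Z(M_i)$.

\begin{Remark}
For standard $G$, the hypotheses of (3)(a) and (3)(b)(ii) in fact never hold. We have just seen that $Z(M_i)\not\leq Z$. If $q\equiv1$ and $u$ has order $4$, then $h_i(u^m)h_j(u^2)$ lies in $Q_i$ and its image $u^{4-m^2}$ under $\alpha_j$ has order $4$, so $Q_i^2\not\leq Z$. Our proof does not rely on this, and it gives the corresponding lattices for the other root data, where these hypotheses can hold.
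\end{Remark}

\section{Minimality of covolumes}\label{s:covolumes}

We now prove Theorem \ref{t:covolume}. Let $G$ be standard, let $q\geq59$, and let $k$ be as in the theorem.

If $p$ and $m$ are odd, then $h_j(-1)$ is an element of $S$ on which $\alpha_i$ takes the value $-1$. If $m$ is even and $q\equiv1$, then so is $h_i(\sqrt{-1})$. Hence
\begin{equation}\label{e:alpha}
|\alpha_i(S)|\geq k,\qquad\text{and}\qquad|\alpha_i(S)|=2\ \text{ if $p$ and $m$ are odd.}
\end{equation}
As $S/Z$ embeds in $\{\pm1\}^2$, it follows that $\delta\in\{1,2,4\}$.

\subsection{A lattice attaining the bound}

If $q\equiv1$, take $\G'$. If $p=2$, or if $q\equiv3$ and $m$ is even, then $S=Z$, and we take row (a) or (b) with $Z_0=Z$. If $q\equiv3$ and $m$ is odd, then $S=T_0Z$, and we take row (e) with $Z_0=Z$. In each case both vertex groups have order $(q+1)|S|/k$, which is prime to $p$. So the lattice has no element of order $p$, and has the stated covolume.

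\subsection{The lower bound}

Let $\G$ be any cocompact lattice with no element of order $p$. Counting the edges of $\G\bs X$ by their ends of type $i$ gives
\[ \sum_{x\text{ of type }i}\frac{q+1}{|\G_x|}=\sum_f\frac1{|\G_f|}, \]
where $x$ and $f$ run over orbit representatives of vertices and edges. The two types of vertices thus contribute equally to the covolume, and $\mu(\G\bs G)\geq2/|\G_y|$ for every vertex $y$. It therefore suffices to find one vertex $y$ with
\begin{equation}\label{e:goal}
|\G_y|\leq(q+1)|S|/k.
\end{equation}

Take any vertex $x$. By Lemma \ref{l:dickson}(1), there is an edge $f=[x,y]$ such that $\G_f$ induces a group of order at most $2$ on $E(x)$. After conjugating $\G$ we may assume that $f=e$, with $x=x_j$ and $y=x_i$. By the Schur--Zassenhaus theorem \cite[Section 2.3]{RZ}, a finite subgroup of $B=T\ltimes U$ of order prime to $p$ is conjugate in $B$ to a subgroup of $T$. So we may also assume that $\G_e\leq T$.

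Let $K\leq\G_e$ be the kernel of the action of $\G_y$ on $E(y)$. For $t\in K$ we have $\alpha_i(t)=1$ and, by the choice of $f$, also $\alpha_j(t)^2=1$. Hence $K\leq S\cap\ker\alpha_i$. The projection $P_i\to L_i$ has pro--$p$ kernel, so it maps $\G_y$ isomorphically onto a subgroup $A$ of $L_i$, and $A\cap Z(L_i)=K$. Writing $\ov A=\pi_i(A)$, we obtain
\[ |\G_y|=|K|\,|\ov A|\leq\frac{|S|\,|\ov A|}{|\alpha_i(S)|}. \]

If $|\ov A|\leq q+1$, then \eqref{e:goal} follows from \eqref{e:alpha}. Otherwise, by Lemma \ref{l:dickson}(2), the group $\ov A$ is dihedral of order at most $2(q+1)$ and is not contained in $PSL_2(q)$. Then $p$ and $m$ are odd, so \eqref{e:alpha} gives $|\G_y|\leq(q+1)|S|$. This is \eqref{e:goal} when $q\equiv3$.

It remains to show that this last situation cannot occur when $q\equiv1$. The character $\alpha_i^m\alpha_j^2$ of $T$ is trivial on $T\cap M_i=h_i(\F_q^*)$. It therefore extends to a homomorphism $\chi:L_i\to\F_q^*$ which is trivial on $M_i$. Since $m$ is odd, $\chi(g)$ is a square if and only if $\pi_i(g)\in PSL_2(q)$. Now $\chi$ is trivial on $K$, so its restriction to $A$ factors through $\ov A$, which is generated by involutions. Thus $\chi(A)\subseteq\{\pm1\}$. For $q\equiv1$ these values are squares, so $\ov A\leq PSL_2(q)$, a contradiction. This proves Theorem \ref{t:covolume}.\qed

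\end{document}
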